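# Entropy Localization Length of Individual States in the Wigner Ensemble

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We prove that, for band width proportional to the matrix size and parameters that may vary with energy, Wigner's integral equation determines the entropy localization length of every bulk eigenstate of the Wigner ensemble, and we obtain the sharp exponent for the probability of finding a shorter one.

In Ref. 1, the energy averaged entropy localization length in a model of the Ce atom,[2] $L_{\rm Ce}=131.1$, is compared with $L_W=137.4\pm0.8$, obtained from 100 matrices of the Wigner ensemble[3] with band width $b=78$ and size $N=260$. The prediction $L_W$ is purely numerical, and it ignores the energy dependence of the atomic parameters. Moreover, it does not say how far a single state can depart from the average.

Later numerical and heuristic work indicated when the states of this ensemble fill their energy shell.[4] For $b$ proportional to $N$, the smooth envelope of the bulk eigenvectors is known rigorously, with a failure probability below any power of $N$.[5] The entropy, however, also depends on the fluctuations of the individual components. These are known to be Gaussian for full matrices,[6] while the recent results on narrow bands[7] concern matrices without a sloping diagonal. Large deviations have been obtained for extreme eigenvectors.[8] Here we derive $L_W$, allow for varying parameters, and find the large deviations of individual states in the bulk. To our knowledge, the latter have not been obtained before.

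Let $x_i=i/N$ and $H=D+W$, where $D={\rm diag}\,(d(x_i))$. The matrix $W$ is real symmetric, with independent centered Gaussian elements for $i\le j$, and

$$\langle W_{ij}^2\rangle=\frac{1+\delta_{ij}}{N}\,\sigma_{ij},\qquad \sigma_{ij}=\sigma(x_i,x_j).\tag{1}$$

We take $\sigma(x,y)=V(x,y)^2$ for $|x-y|\le\beta(\frac{x+y}2)$ and $\sigma=0$ otherwise. The functions $d$, $V>0$ and $\beta>0$ are fixed and Lipschitz, $V$ is symmetric, and $|\beta'|\le1$. Thus $\sigma$ is upper semicontinuous and each $\sigma(x,\cdot)$ is supported on an interval. The Wigner ensemble with diagonal slope $\alpha$, divided by $\sqrt N$, is the case $V=1$, $\beta=b/N$, $d(x)=\lambda x$, with $\lambda=\alpha\sqrt N$.

For a measure $p$ on $[0,1]$ write $Sp(x)=\int\sigma(x,y)p(dy)$. Functions are identified with densities. Wigner's equation then takes the form

$$-1/m(x,z)=z-d(x)+(Sm)(x,z),\qquad {\rm Im}\,z>0,\quad {\rm Im}\,m>0.\tag{2}$$

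Our kernel is positive near the diagonal and $\int[\sigma(x,y)-\sigma(x',y)]^2dy\le C|x-x'|$. Hence Theorem 2.6, Corollary 2.7 and Proposition 4.1 of Ref. 9 apply. They state that the unique solution extends continuously to real $z=E$, uniformly in $x$, that $|m|$ is bounded above and below for bounded $z$, and that the values of ${\rm Im}\,m$ at different $x$ are comparable. By Eq. (2), $m$ is also continuous in $x$. We write $m(x,E)=a+ih$. The eigenvalue distribution of $H$ converges weakly in probability[10] to $\rho(E)=\pi^{-1}\int h\,dx$. Where $\rho>0$, define

$$w_E(x)=\frac{h(x,E)}{\pi\rho(E)},\qquad \ell(E)=\exp\Big(-\int_0^1w_E\ln w_E\,dx\Big).\tag{3}$$

Let $E_k$ and $v_k$ be the eigenvalues and unit eigenvectors of $H$. The entropy localization length is $L_k=L(v_k)$, where

$$L(v)=c_0\exp\Big(-\sum_i v_i^2\ln v_i^2\Big),\qquad c_0=e^{\langle\zeta^2\ln\zeta^2\rangle}=2.07\ldots$$

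and $\zeta$ is a standard normal variable. The shape of $v$ is the measure $p_v=\sum_iv_i^2\delta_{x_i}$. We compare shapes using ${\rm dist}(p,p')=\sup_I|p(I)-p'(I)|$, where $I$ runs over intervals. Their cost will be expressed through

$$Q_p(\kappa)=\tfrac12\iint\sigma(x,y)[\kappa(x)+\kappa(y)]^2p(dx)p(dy),\qquad q_E(p)=\sup_\kappa\Big\{2\int(E-d)\kappa\,dp-Q_p(\kappa)\Big\},$$

$$G_E(p)=-\tfrac12\int\ln Sp\,dx-\tfrac12q_E(p),\qquad \Phi_E(p)=G_E(p)+\tfrac12\int\ln p_{\rm ac}\,dx.\tag{4}$$

Here $p_{\rm ac}$ is the density of the absolutely continuous part of $p$. The supremum is over continuous $\kappa$ or, equivalently, over $L^2(p)$.

**Theorem.** *Let $J$ be a compact interval of positive length on which $\rho>0$, and let $w_J$ be the maximum of $w_E(x)$ over $E\in J$, $x\in[0,1]$. As $N\to\infty$, the following hold.*

*(a) Let $\epsilon>0$ and let $F$ be continuous with compact support in $[0,1]\times[0,\infty)$. With probability at least $1-e^{-cN}$, every eigenvector $v$ with energy $E\in J$ obeys the Porter-Thomas law*

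$$\Big|\frac1N\sum_iF(x_i,Nv_i^2)-\int\langle F(x,w_E(x)\zeta^2)\rangle dx\Big|\le\epsilon.\tag{5}$$

*(b) If $s=s_N\ge s_0>0$ and $s/\ln N\to0$, then*

$$\ln P\big(L_k\le e^{-s}N\ell(E_k)\text{ for some }E_k\in J\big)=-(1+o(1))\,\frac{sN}{2w_J\ln N}.\tag{6}$$

*On the other hand, for fixed $s>0$,*

$$P\big(L_k\ge e^{s}N\ell(E_k)\text{ for some }E_k\in J\big)\le e^{-cN}.\tag{7}$$

*(c) For $E$ in the interior of $J$ and any continuous positive probability density $p$,*

$$\lim_{r\to0}\lim_{N\to\infty}\frac1N\ln P\big(|E_k-E|\le r,\ {\rm dist}(p_{v_k},p)\le r\text{ for some }k\big)=\Phi_E(p)-\Phi_E(w_E),\tag{8}$$

*where the inner limit may be either the upper or the lower one. The right side is negative unless $p=w_E$.*

By (b), $L_k/N-\ell(E_k)\to0$ in probability, uniformly over all the states in $J$. Since $L_k\le c_0N$ and such intervals exhaust the mass of $\rho$, the average over the whole spectrum, $L_W=N^{-1}\sum_kL_k$, satisfies

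$$L_W/N\to\int\rho(E)\,\ell(E)\,dE\tag{9}$$

in probability and in the mean.

The proof has three steps. We first replace the law of an eigenvector by an explicit measure on the sphere. We then show that this measure concentrates on the shape $w_E$. Last, we compute the cost of a few large components.

Divide $[0,1]$ into $n\ge2$ equal intervals $I_l$, with $2/n\le\min\beta$, and put $B_l=I_l\cup I_{l+1}$. Then $\sigma\ge\sigma_0>0$ on $B_l\times B_l$. A pair $(x,y)$ lies in at most two such squares, and therefore

$$Q_p(\kappa)\ge\frac{\sigma_0}2\sum_lp(B_l)\int_{B_l}\kappa^2dp.\tag{10}$$

Call $p$ *regular* if $p(I_l)\ge\theta\,p([0,1])$ for all $l$, and call $v$ regular if $p_v$ is. The constant $\theta<1/2n$ is small enough that $w_E(I_l)>2\theta$ for all $l$ and all $E\in J$. For regular probability measures, $Sp\ge\sigma_0\theta$, $Q_p(\kappa)\ge c\int\kappa^2dp$ and $0\le q_E\le C$. Let $dv$ be the uniform probability on the unit sphere. On the regular unit vectors define

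$$\nu_E(dv)=\Lambda_E^{-1}e^{NG_E(p_v)}dv,$$

where $\Lambda_E$ is the normalization.

**Lemma 1.** *Given $K>0$, take $\theta$ small enough. For every fixed subinterval $J'\subset J$ of positive length and every Borel family of sets $\mathcal A_E=-\mathcal A_E$,*

$$e^{-R_N}\inf_{J'}\nu_E(\mathcal A_E)\le P\big(v_k\in\mathcal A_{E_k}\text{ for some }E_k\in J'\big)\le e^{R_N}\sup_{J'}\nu_E(\mathcal A_E)+e^{-KN},\tag{11}$$

*where $R_N=CN^{3/4}\ln N$ and $N$ is large.*

*Proof.* Almost surely the spectrum is simple and no eigenvector has a vanishing component. Indeed, otherwise $H$ shares an eigenvalue with a principal submatrix of size $N-1$. This is a polynomial condition, and it fails for a diagonal matrix with distinct elements plus a weak nearest neighbor coupling. We may thus apply the Kac-Rice formula[11] to the zeros of $(E,v)\mapsto(H-E)v$. Up to a constant factor, the mean density of eigenpairs is

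$$\varphi_v\big((E-D)v\big)\,\big\langle|{\det}'\hat A|\big\rangle.\tag{12}$$

Here $\varphi_v$ is the density of $Wv$, $\hat A$ is the matrix $A=H-E$ conditioned on $Av=0$, and $\det'$ is the determinant on $v^\perp$.

The covariance $\Gamma$ of $Wv$ is given by $N\Gamma_{ij}=\delta_{ij}Sp_v(x_i)+v_i\sigma_{ij}v_j$. For $\xi_i=\kappa(x_i)v_i$ one has $\xi\cdot N\Gamma\xi=Q_{p_v}(\kappa)$. Writing $q=q_E(p_v)$, it follows that

$$\varphi_v\big((E-D)v\big)=(N/2\pi)^{N/2}(\det N\Gamma)^{-1/2}e^{-Nq/2}.$$

For regular $v$, factor $\sqrt{Sp_v(x_i)}$ out of the rows and columns of $N\Gamma$. This leaves $1+T$, with $|T_{ij}|\le C|v_iv_j|$ and, by Eq. (10), $1+T\ge c$. Hence $\ln\det(1+T)=O(1)$. Since $\ln Sp_v$ has bounded variation,

$$\varphi_v\big((E-D)v\big)=(N/2\pi)^{N/2}e^{NG_E(p_v)+O(1)}.\tag{13}$$

Next we show that the determinant in Eq. (12) hardly depends on $v$, using regularization and concentration as in Ref. 12. The matrix $W$ is a standard Gaussian vector in the space of symmetric matrices supported in the band, with norm $\|X\|_*^2=N\sum X_{ij}^2/2\sigma_{ij}$. The Hilbert-Schmidt norm obeys $\|X\|_2^2\le C\|X\|_*^2/N$. Conditioning gives $\hat A=D-E+\Pi W+X_0$. Here $\Pi$ is the orthogonal projection on the subspace $Xv=0$, of codimension $N$, and $X_0$ is the shortest solution of $X_0v=(E-D)v$, with $\|X_0\|_*^2=Nq$. Therefore $\langle\|\hat A-A\|_2^2\rangle\le C(1+q)$.

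Put $\eta=N^{-1/4}$ and

$$f_1(A)=\tfrac12{\rm Tr}\ln(A^2+\eta^2),\qquad f_2(A)={\rm Tr}\,\eta^2(A^2+\eta^2)^{-1}.$$

Both functions are Lipschitz for $\|\cdot\|_2$, with constant $\sqrt N/\eta$. Their means at $\hat A$ and at $A$ thus differ by at most $CN^{3/4}\sqrt{1+q}$. Gaussian concentration gives $\ln\langle e^{\pm(f_1(\hat A)-\langle f_1(\hat A)\rangle)}\rangle\le C\sqrt N$. Let $U(E)=\langle f_1(A)\rangle$. As $|\det'\hat A|\le e^{f_1(\hat A)}/\eta$,

$$\ln\langle|{\det}'\hat A|\rangle\le U(E)+CN^{3/4}\sqrt{1+q},\tag{14}$$

whether or not $v$ is regular.

For the reverse bound let $v$ be regular. Theorem 2 of Ref. 13 states that a fixed symmetric matrix plus independent normalized GOE diagonal blocks has on average at most $CN|I|$ eigenvalues in any interval $I$. Our $W$ contains a fixed multiple of such blocks, on the $I_l$, as an independent summand. Hence $\langle f_2(A)\rangle\le CN\eta$, and so $\langle f_2(\hat A)\rangle\le CN^{3/4}$.

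To exclude very small eigenvalues, consider $Y_{ij}=\delta_{ij}Sp_v(x_i)-v_i\sigma_{ij}v_j$. It satisfies $Yv=0$, $\|Y\|_*\le CN$ and

$$\xi\cdot Y\xi=\tfrac12\sum_{ij}\sigma_{ij}(\xi_iv_j-\xi_jv_i)^2\ge\frac{\sigma_0}2\sum_l|v_{B_l}|^2\min_t|\xi_{B_l}-tv_{B_l}|^2.$$

Consecutive sets $B_l$ overlap in a block of mass at least $\theta$, so the minimizing values of $t$ differ by at most a constant times the corresponding residuals. The right side is therefore at least $c|\xi|^2$ for $\xi\perp v$. Now $\hat A$ contains the independent summand $\zeta Y/\|Y\|_*$, and each of its eigenvalues on $v^\perp$ increases with $\zeta$ at a rate at least $c/N$. Thus, with probability $1-O(1/N)$, none of them lies in $[-N^{-3},N^{-3}]$. On this event $\ln|\det'\hat A|\ge f_1(\hat A)-Cf_2(\hat A)\ln N$. By concentration and Markov's inequality, this exceeds $U(E)-CN^{3/4}\ln N$ with probability at least $1/2$.

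Consequently, on regular vectors the density (12) equals

$$Z(E)\exp\big[NG_E(p_v)+O(N^{3/4}\ln N)\big],\tag{15}$$

where $Z(E)$ is a constant times $e^{U(E)}$. As there are only $N$ states, $\int_JZ\Lambda_E\,dE\le e^{R_N}$.

It remains to bound the irregular states. Let $P_l=p_v(I_l)$, let $P_l^+=P_{l-1}+P_l+P_{l+1}$ with $P_0=P_{n+1}=0$, and let $N_l$ be the number of sites in $I_l$. By Eqs. (10) and (14), the density (12) is at most $Z(E)C^N\prod_l(P_l^+)^{-N_l/2}$. Under $dv$, the $P_l$ have a Dirichlet density bounded by $C^N\prod_lP_l^{N_l/2-1}$. Telescoping from the largest to the smallest $P_l$ gives $\prod_l(P_l/P_l^+)\le n\min_lP_l$. The irregular vectors therefore contribute at most $Z(E)C^N\theta^{N/5n}$. Moreover $\Lambda_E\ge C^{-N}$, as is seen by keeping only the vectors with all $P_l\ge1/2n$. These constants do not depend on $\theta$. For small $\theta$, the mean number of irregular states in $J$ is thus at most $e^{-KN}$.

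This proves the upper bound in Eq. (11). Since $\rho>0$ on $J'$, the mean number of regular states in $J'$ exceeds one, so $\int_{J'}Z\Lambda_E\,dE\ge e^{-R_N}$. The lower bound follows, because the probability of finding a state of a given kind is at least $1/N$ times their mean number. ∎

We now show that Wigner's equation selects the most probable shape.

**Lemma 2.** *If $E\in J$ and $p\ne w_E$ is a probability measure with $\inf Sp>0$, then $\Phi_E(p)<\Phi_E(w_E)$.*

*Proof.* With $\tau=|m|^{-2}$, the real and imaginary parts of Eq. (2) are

$$E-d=-\tau a-Sa,\qquad Sh=\tau h.\tag{16}$$

The maximizer in the definition of $q_E(p)$ is characterized by

$$\kappa\,Sp+S(\kappa p)=E-d.\tag{17}$$

For $p=w_E$ it is therefore $\kappa=-a/w_E$.

We may assume that $\ln p_{\rm ac}$ is integrable, since otherwise $\Phi_E(p)=-\infty$. Put $f=p_{\rm ac}/h$ and $\omega=Sp/(\tau p_{\rm ac})$. By Eq. (16), $\mathcal P(x,dy)=\sigma(x,y)h(y)dy/[\tau(x)h(x)]$ is a Markov kernel, reversible with respect to $\tau h^2dx$. Moreover $\omega\ge\mathcal Pf/f$, with equality almost everywhere only if $p$ has no singular part.

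Define $X$ by $a+X=a\ln\omega/(\omega-1)$. Take the trial function $\kappa=-(a+X)/p_{\rm ac}$, set to zero on a null set carrying the singular part of $p$. It lies in $L^2(p)$ because $\omega\ln^2\omega/(\omega-1)^2$ is bounded. Using Eq. (16), we get

$$q_E(w_E)-q_E(p)\le\int\tau\big[\omega(a+X)^2-a^2-2aX\big]dx+\int X\,SX\,dx.\tag{18}$$

To bound the last term, define $g$ on $(0,\infty)$ by

$$\frac1{1+g(\omega)}=\frac1{\ln\omega}-\frac1{\omega-1}=\int_0^\infty\frac{dt}{(\omega+t)(\pi^2+\ln^2t)}.$$

The second equality is Cauchy's formula for the cut along the negative axis. By the Cauchy-Schwarz inequality, the reciprocal of the integral is an infimum of increasing affine functions of $\omega$. So $g$ is increasing and concave. The middle expression is positive and its values at $\omega$ and $1/\omega$ add up to one. So $g>0$ and $g(1/\omega)=1/g(\omega)$.

We can thus apply $2X(x)X(y)\le\vartheta X(x)^2+\vartheta^{-1}X(y)^2$ with $\vartheta=[h(y)/h(x)]\,g(f(y)/f(x))$, which is inverted by exchanging $x$ and $y$. Jensen's inequality then gives

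$$\int X\,SX\,dx\le\int\tau X^2g(\mathcal Pf/f)\,dx\le\int\tau X^2g(\omega)\,dx.$$

The definition of $g$ implies $X=a(1-\omega)/(\omega+g)$ and

$$\omega(a+X)^2-a^2-2aX+gX^2=a^2\,\frac{(\omega-1)(1+g)}{\omega+g}=a^2\ln\omega.$$

Since $1-\tau a^2=\tau h^2$, Eqs. (4) and (18) yield

$$2[\Phi_E(p)-\Phi_E(w_E)]\le-\int\tau h^2\ln\omega\,dx\le-\int\tau h^2\big[\ln\mathcal Pf-\mathcal P\ln f\big]dx\le0,$$

where reversibility was used in the second step. Equality requires that $p$ have no singular part and that $f$ be constant on almost every section of the band. These sections overlap, so $p=w_E$. ∎

We also need the behavior of $G$ near a continuous positive density $p_0$. Let $\kappa_p$ be the solution of Eq. (17), defined at every $x$ by that equation. Then $\kappa_{p_0}$ is continuous. Let $E\to E_0$ and ${\rm dist}(p,p_0)\to0$, where $p$ need not be normalized. As $\sigma(x,\cdot)$ is a Lipschitz function times the indicator of an interval, $S(\phi p)\to S(\phi p_0)$ uniformly for each continuous $\phi$. Thus $\kappa_{p_0}$ solves Eq. (17) for $(E,p)$ up to a uniformly small error. Eq. (10) makes $\kappa_p-\kappa_{p_0}$ small in $L^2(p)$, and Eq. (17) then makes it uniformly small. It follows that $q_E(p)=\int(E-d)\kappa_p\,dp$ and $G_E(p)$ are continuous at $(E_0,p_0)$. So is, uniformly in $x$, the derivative with respect to the mass at $x$,

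$$\frac{\partial G_E}{\partial p(x)}=-\tfrac12\Big[S(1/Sp)+\kappa_p^2\,Sp-S(\kappa_p^2p)\Big](x).$$

Substituting $p=w_E$ and $\kappa_p=-a/w_E$, and using Eq. (16), we find

$$\frac{\partial G_E}{\partial p(x)}\to-\frac1{2w_E(x)}\qquad\text{as }{\rm dist}(p,w_E)\to0,\tag{19}$$

uniformly in $x$ and $E\in J$.

*Proof of (a) and (c).* Let $\mathcal K$ be the weak closure of the regular probability measures. It is compact, and $Sp\ge\sigma_0\theta$ on it. On $\mathcal K$ the term $\int\ln Sp$ is continuous, because weak convergence implies convergence of $Sp(x)$ at all but countably many $x$. The function $q_E(p)$ is lower semicontinuous, because $Q_p(\kappa)$ is upper semicontinuous in $p$ for continuous $\kappa$. Hence $G$ is upper semicontinuous on $J\times\mathcal K$.

For continuous $\phi>0$, let $\gamma_\phi$ be the law of the direction of a vector with independent centered Gaussian components of variances $1/\phi(x_i)$. Its density is

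$$\frac{d\gamma_\phi}{dv}=\prod_i\phi(x_i)^{1/2}\Big(\int\phi\,dp_v\Big)^{-N/2}.\tag{20}$$

The Donsker-Varadhan formula[14] states that $\inf_\phi[\ln\int\phi\,dp-\int\ln\phi\,dx]=\int\ln p_{\rm ac}\,dx$. As $\gamma_\phi$ has total mass one, we obtain the following. For $(E,p)\in J\times\mathcal K$ and any number $\Phi'>\Phi_E(p)$, there is a weak neighborhood $\mathcal U$ of $p$ such that, for $E'$ near $E$ and $N$ large,

$$\int_{v\text{ regular},\ p_v\in\mathcal U}e^{NG_{E'}(p_v)}dv\le e^{N\Phi'}.$$

Conversely, let $p$ be a continuous positive density with all $p(I_l)>\theta$, and take $\phi=1/p$. Then $p_v\to p$ in $\gamma_\phi$-probability, and $G$ is continuous at $(E,p)$. The same integral is therefore at least $e^{N\Phi'}$ for any $\Phi'<\Phi_E(p)$, when $E'$ is near $E$.

At measures without atoms, weak neighborhoods and those given by dist are equivalent. Compactness and Lemma 2 now give, uniformly in $E\in J$,

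$$N^{-1}\ln\Lambda_E\to\Phi_E(w_E),\qquad \nu_E\big({\rm dist}(p_v,w_E)>r\big)\le e^{-c(r)N}.\tag{21}$$

Part (c) follows from the two bounds above and Lemma 1, with $K$ large and $\theta$ small depending on $p$.

For (a), take $\phi=1/w_E$. On the set ${\rm dist}(p_v,w_E)\le r$, Eqs. (20) and (21) give $d\nu_E/d\gamma_\phi\le e^{\epsilon_rN}$ for large $N$, where $\epsilon_r\to0$ with $r$. Under $\gamma_\phi$, Eq. (5) fails with probability at most $e^{-c'N}$. This is the Chernoff bound for independent variables, applied to $F$ and to the squared norm, and $c'$ does not depend on $r$. Choosing $\epsilon_r<c'/2$ shows that Eq. (5) fails with $\nu_E$-probability at most $e^{-cN}$. Lemma 1 transfers this to $H$. ∎

The entropy is sensitive to large components, which Eq. (5) does not control. Put $u_i=\sqrt Nv_i$ and $M_v(t)=\sum_{u_i^2>t}v_i^2$.

**Lemma 3.** *For $0<\epsilon<1/4$ there are $r,c,C,t_0>0$ such that, for $E\in J$, $t\ge t_0$, $0<\delta\le r$ and $N$ large,*

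$$\nu_E\big(M_v(t)\ge\delta\big)\le e^{-cN}+C\exp\Big[-(1-3\epsilon)\frac{N\delta}{2w_J}+Ne^{-ct}\Big].\tag{22}$$

*Proof.* We remove the normalization constraint. Since $G_E(tp)=G_E(p)-\frac12\ln t$, the measure $\mu=e^{NG_E(p_v)}d^Nu$ on the cone of regular vectors is scale invariant. The vectors with direction in $\mathcal A$ and $a_1\le|v|^2\le a_2$ have $\mu$-measure proportional to $\ln(a_2/a_1)\,\nu_E(\mathcal A)$.

By Eq. (19), we can choose $r\le\min(\epsilon,1/10)$ such that ${\rm dist}(p,w_E)\le5r$ implies that $p$ is regular and $|1+2w_E\,\partial G_E/\partial p|\le\epsilon$. By Eq. (21), we need only consider unit vectors with ${\rm dist}(p_v,w_E)\le r$. For these, every $v_i^2\le r$. If $M_v(t)\ge\delta$, there is thus a set $\mathcal I$ of sites with $u_i^2>t$ whose mass lies between $\delta$ and $2r$.

Rescale such a vector so that $1\le|v|^2\le1+r$, and replace the $u_i$, $i\in\mathcal I$, by arbitrary numbers in $[0,1]$. The segment joining the old and new shapes stays within $5r$ of $w_E$. For $t\ge1/\epsilon$, the replacement therefore increases $NG_E$ by at least

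$$\frac{1-\epsilon}{2w_J}\sum_{\mathcal I}(u_i^2-1)\ge\frac{(1-3\epsilon)N\delta+\epsilon\sum_{\mathcal I}u_i^2}{2w_J}.$$

Integrate over the old and new values of these components and over all the other components. Each site of $\mathcal I$ contributes a factor $\int_{u^2>t}e^{-\epsilon u^2/2w_J}du\le e^{-ct}$. The vectors associated with a given $\mathcal I$ thus have $\mu$-measure at most

$$e^{-(1-3\epsilon)N\delta/2w_J}\,e^{-ct|\mathcal I|}\,\mu\big(\tfrac12\le|v|^2\le2\big).$$

Summing over $\mathcal I$ gives a factor $(1+e^{-ct})^N$, and Eq. (22) follows. ∎

*Proof of (b).* Since $R_N=o(N/\ln N)$, Lemma 1 allows us to work with $\nu_E$. For a fixed $t_1$, let $F(t)=t\ln\min(t/t_1,1)$, which is continuous with compact support. Then

$$\ln\frac{c_0N}{L(v)}=\ln t_1+\frac1N\sum_iF(u_i^2)+\int_{t_1}^NM_v(t)\frac{dt}t.$$

Apply Eq. (5) to the sum. As $t_1\to\infty$, the resulting value of the first two terms tends to $\int\langle w_E\zeta^2\ln(w_E\zeta^2)\rangle dx=\ln(c_0/\ell)$, uniformly in $E\in J$. Hence, for $t_1$ large and outside a set of probability $e^{-cN}$,

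$$\Big|\ln\frac{N\ell(E)}{L(v)}-\int_{t_1}^NM_v(t)\frac{dt}t\Big|\le2\epsilon.\tag{23}$$

The integral is nonnegative, which proves Eq. (7).

For the upper bound in Eq. (6), let $t_N=\sqrt{\ln N}$. Apply Lemma 3 at each $t=2^jt_1\le t_N$, with $\delta=\min(r,s/t)$. If $t_1$ is large, the term $Ne^{-ct}$ is at most half of the negative term in the exponent. The probability that $M_v(t)\ge s/t$ at any of these points is then at most $\exp[-cN\min(r,s/t_N)]$, which is negligible compared with the probability in Eq. (6). Otherwise, the part of the integral in Eq. (23) below $t_N$ is at most $2s/t_1\le\epsilon s$. The remaining part is at most $M_v(t_N)\ln N$. Thus $L\le e^{-s}N\ell$ forces

$$M_v(t_N)\ge\frac{(1-\epsilon)s-2\epsilon}{\ln N}.$$

Apply Lemma 3 once more, noting that $Ne^{-ct_N}=o(N/\ln N)$. Letting $\epsilon\to0$ gives the upper bound.

For the lower bound, choose a subinterval $J'$ and an interval of positions on which $w_E(x)\ge(1-\epsilon)w_J$. The latter contains at least $cN$ sites, and $\sum u_i^2=N$. For each $E\in J'$, one of these sites, $i$, therefore has a bounded $\nu_E$-mean of $u_i^2$. With probability at least $1/2$ we then have

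$$|u_i|\le N^{1/4},\qquad {\rm dist}(p_v,w_E)\le r,\qquad L(v)\le e^\epsilon N\ell(E).$$

Rescale these vectors to fill the shell $1\le|v|^2\le1+r$, and increase $|u_i|$ by $\sqrt{N\delta}$, where $\delta=(1+2\epsilon)(s+2\epsilon)/\ln N$. This map is injective, preserves volume, and has its image in $1\le|v|^2\le2$. It adds a mass $\delta(1+o(1))$ at $x_i$. By Eq. (19), it lowers $NG_E$ by at most $(1+O(\epsilon))N\delta/2w_J$.

After normalization, the new shape is a mixture of the old one and a point mass of weight $\delta'$, where $\delta/(1+2\epsilon)\le\delta'=o(1)$. The entropy of a mixture is at most the mean entropy of its parts plus the entropy of the weights. Hence

$$\ln L_{\rm new}\le(1-\delta')\big[\ln N\ell(E)+\epsilon\big]+o(1)\le\ln N\ell(E)-s.$$

Therefore $\nu_E(L\le e^{-s}N\ell)\ge c\exp[-(1+O(\epsilon))N\delta/2w_J]$ for all $E\in J'$. Lemma 1 and $\epsilon\to0$ complete the proof. ∎

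The two tails are thus of different orders. A longer state requires a change in a finite fraction of the components. A shorter one is obtained by placing a mass $s/\ln N$ on a single basis state at the peak of the envelope. Its probability is governed by $N/w_J$, the smallest number of principal components in $J$. A similar condensation mechanism is known for the entanglement entropy of random pure states and for constrained sums of independent variables.[15]

These results complement the scaling law[16] $L_W=b^2f(b^2/N,\alpha b^{3/2})$, whose extrapolation to the large arguments of the Ce atom was found to be inaccurate in Ref. 1. In our limit both arguments diverge while $b/N$ and $\alpha^{-1}b^{-1/2}$ stay fixed, and Eq. (9) gives the leading term. The Ce data correspond to $\beta=0.30$ and $\lambda=4.3$. Here we use $\alpha=0.266$, as implied by the values $\alpha^{-1}b^{-1/2}=0.42$ and $\alpha b^{3/2}=185.9$ in Ref. 1, rather than the value $0.0266$ printed there. The energy variation of the level spacing, band width and coupling enters only through $d$, $\beta$ and $V$ in Eq. (2).

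We stress that the theorem is asymptotic and concerns Gaussian matrices. It gives no error bar at $N=260$, and we have not evaluated Eq. (9) numerically. Solving Eq. (2) with the measured profiles of Ref. 2 would allow the Ce atom to be compared with $N\ell(E)$ energy by energy, rather than only on average.

**References**

1. M. Feingold and O. Piro, arXiv:chao-dyn/9502020.
2. V. V. Flambaum, A. A. Gribakina, G. F. Gribakin and M. G. Kozlov, Phys. Rev. A **50**, 267 (1994).
3. E. P. Wigner, Ann. Math. **62**, 548 (1955); **65**, 203 (1957).
4. G. Casati, B. V. Chirikov, I. Guarneri and F. M. Izrailev, arXiv:cond-mat/9607018.
5. L. Erdős and V. Riabov, arXiv:2403.10359.
6. P. Bourgade and H.-T. Yau, Commun. Math. Phys. **350**, 231 (2017); L. Benigni, Ann. Inst. H. Poincaré Probab. Stat. **56**, 2822 (2020); M. Osman, arXiv:2609.11630.
7. H.-T. Yau and J. Yin, arXiv:2501.01718; P. Ghosal and G. Remy, arXiv:2611.15085.
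8. G. Biroli and A. Guionnet, arXiv:1904.01820; R. Ducatez, A. Guionnet and J. Husson, arXiv:2403.05413.
9. O. H. Ajanki, L. Erdős and T. Krüger, arXiv:1512.03703.
10. V. L. Girko, *Theory of Stochastic Canonical Equations* (Kluwer, 2001); D. Shlyakhtenko, Int. Math. Res. Not. **1996**, 1013.
11. J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Ch. 6.
12. G. Ben Arous, P. Bourgade and B. McKenna, Probab. Math. Phys. **3**, 731 (2022).
13. R. Peled, J. Schenker, M. Shamis and S. Sodin, arXiv:1608.02922.
14. P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations* (Wiley, 1997), Lemma 1.4.3. The same entropy governs random spectral weights in F. Gamboa and A. Rouault, J. Theor. Probab. **23**, 1015 (2010).
15. C. Nadal, S. N. Majumdar and M. Vergassola, arXiv:0911.2844; P. Facchi, G. Florio, G. Parisi, S. Pascazio and K. Yuasa, arXiv:1302.3383; J. Szavits-Nossan, M. R. Evans and S. N. Majumdar, arXiv:1406.3573.
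16. M. Feingold, D. M. Leitner and M. Wilkinson, Phys. Rev. Lett. **66**, 986 (1991), and the later work cited in Ref. 1.
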